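\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\cconv}{\mathop{\overline{\mathrm{conv}}}\nolimits}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Delta-points and the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of the theorem of Abrahamsen, Lima,
  Martiny and Perreau that a Banach space has no $\Delta$-points if it
  is asymptotically uniformly smooth, or if it is reflexive and
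  asymptotically uniformly convex.

  Both cases follow from one lemma, which is proved by applying the
  pigeonhole principle and the triangle inequality to a convex
  combination. The same lemma recovers their results on the James
  tree space and its predual.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A unit vector $x$ in a Banach space is a $\Delta$-point if it can be
approximated by convex combinations of elements of the unit ball whose
distance to $x$ is almost $2$. The notion comes from \cite{AHLP}.
Every infinite-dimensional Banach space can be renormed to have a
$\Delta$-point \cite{AALMPPV}, so in infinite dimension an obstruction
to their existence has to be a property of the norm. The main theorem
of Abrahamsen, Lima, Martiny and Perreau
\cite[Theorems~3.7 and~4.4]{ALMP} provides two such obstructions:
\emph{there are no $\Delta$-points in asymptotically uniformly smooth
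(AUS) spaces, nor in reflexive asymptotically uniformly convex (AUC)
spaces.}

In \cite{ALMP} the two cases have separate proofs. The shortest
treatment we know of is due to Veeorg
\cite[Proposition~2.1 and Corollary~2.2]{Vee}. From a $\Delta$-point
$x$ she recursively builds two almost $2$-separated sequences, one of
vectors and one of functionals, slicing at each step with the sum of
the functionals already chosen. She deduces that the slices containing
$x$, and the slices of the dual ball defined by $x$, have Kuratowski
measure~$2$. The AUS case then requires a second argument, which
carries asymptotic smoothness over to the weak$^*$ slices of the dual
ball \cite[Proposition~3.1]{ALMP}. A recursive construction in the
dual is also behind \cite[Section~5]{AALMPPV}, where the AUS case is
extended to $\mathfrak{D}$-points and to weak$^*$ $\Delta$-points.
We do not consider these extensions here.

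The purpose of this note is to show that both the recursion and the
passage to the dual ball can be dropped. If the unit ball is cut into
$n$ pieces, then any convex combination approximating $x$ gives weight
at least $1/n$ to one of them. The triangle inequality then forces
this piece to contain points $y$ and $z$ for which $\norm{x+z-y}$ is
almost $3$. Cutting finely enough modulo a subspace of finite
codimension puts $z-y$ close to that subspace, and this rules out
asymptotic smoothness directly from its definition. In particular, our
proof of the AUS case involves no linear functional and no weak
topology.

Splitting a convex combination according to the weight it gives to a
small set is a classical device in the theory of dentability, going
back to Namioka and Asplund \cite{NA} and to Bourgain. See
\cite[Section~2 and Proposition~3.1]{DGKR}, where it is used to pass
from diameters of slices to their Kuratowski measures. What we add is
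the form it takes at a $\Delta$-point, Lemma~\ref{lem:main}, and the
direct route from there to the theorem.

The note is organized as follows. Section~\ref{sec:preliminaries}
contains the definitions and the lemma. In Section~\ref{sec:aus} we
compute the modulus of asymptotic smoothness at a $\Delta$-point,
which settles the AUS case. In Section~\ref{sec:auc} we treat
reflexive AUC spaces. In Section~\ref{sec:jt} we apply these results
to the James tree space and its predual. None of the proofs relies on
a result from the papers cited.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $X$ is a real Banach space with unit ball $B_X$, unit
sphere $S_X$ and dual $X^*$. A \emph{slice} of $B_X$ is a set
\begin{equation*}
  S(x^*,\delta) := \{ y \in B_X : x^*(y) > 1-\delta \},
\end{equation*}
where $x^* \in S_{X^*}$ and $\delta>0$. For $x \in S_X$ and $\eps>0$
put
\begin{equation*}
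  \Delta_\eps(x) := \{ y \in B_X : \norm{x-y} \ge 2-\eps \}.
\end{equation*}
As in \cite{AHLP,ALMP}, the element $x$ is called a
\emph{$\Delta$-point} if $x \in \cconv \Delta_\eps(x)$ for every
$\eps>0$. The following lemma is all we need to know about such
points.

\begin{lem}\label{lem:main}
  Let $x \in S_X$ be a $\Delta$-point, and let $S$ be $B_X$ or a slice
  of $B_X$ containing $x$. If $S = A_1 \cup \dots \cup A_n$, then for
  every $s>0$
  \begin{equation*}
    \max_{1 \le j \le n} \, \sup_{y,z \in A_j} \norm{x + s(z-y)}
    = 1 + 2s.
  \end{equation*}
\end{lem}

\begin{proof}
  Denote the left-hand side by $M$. Clearly $M \le 1+2s$. Given
  $\eps>0$, choose a convex combination $u = \sum_i \lambda_i y_i$ of
  points $y_i \in \Delta_\eps(x)$ with $\norm{x-u} \le \eps$. Call
  $\lambda(A) := \sum_{i :\, y_i \in A} \lambda_i$ the weight of a
  set $A$.

  There is a constant $c>0$ such that $\lambda(S) \ge c$ whenever
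  $\eps$ is small enough. Indeed, $\lambda(B_X)=1$, and if
  $S = S(x^*,\delta)$, then $x^*(x) > 1-\delta$ and
  \begin{equation*}
    x^*(x) - \eps \le x^*(u) \le 1 - \delta + \delta\lambda(S).
  \end{equation*}

  By the pigeonhole principle some $A_j$ has weight $a \ge c/n$. Let
  $y$ be one of the points $y_i$ lying in $A_j$. Since
  $x + s(u-y) = (1+s)(x-y) + y + s(u-x)$, we have
  \begin{equation*}
    \norm{x + s(u-y)} \ge (1+s)(2-\eps) - 1 - s\eps = (1-\eps)(1+2s).
  \end{equation*}
  On the other hand,
  \begin{equation*}
    \norm{x + s(u-y)}
    \le \sum_i \lambda_i \norm{x + s(y_i-y)}
    \le aM + (1-a)(1+2s).
  \end{equation*}
  Hence $M \ge (1-\eps/a)(1+2s) \ge (1-n\eps/c)(1+2s)$. Now let
  $\eps \to 0$.
\end{proof}

We finish with the definitions from asymptotic geometry. Write
$\cof(X)$ for the family of closed subspaces of finite codimension in
$X$. For $x \in S_X$ and $t>0$ let
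\begin{align*}
  \bar{\rho}_X(t,x)
  &:= \inf_{Y \in \cof(X)} \, \sup_{v \in S_Y} \norm{x+tv} - 1, \\
  \bar{\delta}_X(t,x)
  &:= \sup_{Y \in \cof(X)} \, \inf_{v \in S_Y} \norm{x+tv} - 1.
\end{align*}
Allowing non-closed subspaces would change neither quantity. The space
$X$ is \emph{AUS} if $\sup_{x \in S_X} \bar{\rho}_X(t,x)/t \to 0$ as
$t \to 0$, and it is \emph{AUC} if
$\inf_{x \in S_X} \bar{\delta}_X(t,x) > 0$ for every $t>0$.

The \emph{Kuratowski measure} $\alpha(A)$ of a bounded set $A$ is the
infimum of those $d>0$ for which $A$ is a finite union of sets of
diameter at most $d$.

\section{Asymptotic uniform smoothness}
\label{sec:aus}

In this section we prove the first half of the theorem, starting from
a pointwise statement. It was shown in \cite[Proposition~3.6]{ALMP}
that $\bar{\rho}_X(t,x) \ge t/3$ at every $\Delta$-point $x$. The case
$S=B_X$ of Lemma~\ref{lem:main} gives the exact value.

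\begin{prop}\label{prop:rho}
  If $x \in S_X$ is a $\Delta$-point, then $X$ is infinite-dimensional
  and $\bar{\rho}_X(t,x) = t$ for every $t>0$.
\end{prop}

\begin{proof}
  Let $Y \in \cof(X)$ and $t,\eta>0$. The image of $B_X$ in the
  finite-dimensional space $X/Y$ is totally bounded, so we can write
  $B_X = A_1 \cup \dots \cup A_n$ with $\dist(z-y,Y) < \eta$ whenever
  $y$ and $z$ lie in the same $A_j$. For such a pair the vector
  $(z-y)/2 \in B_X$ is within $\eta/2$ of an element of $Y$. That
  element has norm at most $1+\eta/2$, so $(z-y)/2$ is within $\eta$
  of $B_Y$. Lemma~\ref{lem:main} with $s=t/2$ therefore yields
  \begin{equation*}
    1+t \le \sup_{v \in B_Y} \norm{x+tv} + t\eta.
  \end{equation*}
  As $\eta$ is arbitrary, the supremum equals $1+t$. In particular no
  $Y \in \cof(X)$ is $\{0\}$, so $X$ is infinite-dimensional. By
  convexity of the norm, the supremum over $S_Y$ is also $1+t$.
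\end{proof}

In an AUS space $\bar{\rho}_X(t,x) < t$ for every $x \in S_X$ and all
small $t$, so we have proved the following.

\begin{thm}[{\cite[Theorem~3.7]{ALMP}}]\label{thm:aus}
  An AUS Banach space has no $\Delta$-points.
\end{thm}

\begin{rem}
  Although we did not need it, the lemma also shows that for a
  $\Delta$-point $x$ and $\delta>0$ the weak$^*$ slice
  $C := \{ f \in B_{X^*} : f(x) > 1-\delta \}$ has $\alpha(C)=2$.
  This is Veeorg's improvement \cite[Corollary~2.2]{Vee} of
  \cite[Theorem~3.5]{ALMP}.

  Let $C = C_1 \cup \dots \cup C_m$ and $0<\eta<\delta$. Label each
  $y \in B_X$ by the set of those $k$ for which some $g \in C_k$ has
  $g(y) < -1+\eta$. There are finitely many labels, so there are $y$
  and $z$ with the same label and $\norm{x+z-y} > 3-\eta$. If
  $f \in S_{X^*}$ norms $x+z-y$, then $f(x)$, $f(z)$ and $-f(y)$ all
  exceed $1-\eta$. Thus $f$ lies in some $C_k$, and $k$ belongs to the
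  label of $y$, hence to that of $z$. This gives $g \in C_k$ with
  $\norm{f-g} \ge f(z)-g(z) > 2-2\eta$.
\end{rem}

\section{Asymptotic uniform convexity}
\label{sec:auc}

We turn to the second half of the theorem. Here the pointwise
statement is the other assertion of \cite[Corollary~2.2]{Vee}, which
contains \cite[Theorems~4.2 and~4.3]{ALMP}.

\begin{prop}\label{prop:alpha}
  If a slice $S$ of $B_X$ contains a $\Delta$-point, then
  $\alpha(S)=2$.
\end{prop}

\begin{proof}
  If $S = A_1 \cup \dots \cup A_n$, then Lemma~\ref{lem:main} with
  $s=1$ gives $3 \le 1 + \max_j \diam A_j$.
\end{proof}

It remains to see that thin slices in a reflexive AUC space have small
Kuratowski measure. This goes back to Rolewicz \cite{Rol}. We include
the standard compactness argument, a weak$^*$ version of which appears
at the end of \cite[Section~4]{ALMP}.

\begin{thm}[{\cite[Theorem~4.4]{ALMP}}]\label{thm:auc}
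  A reflexive AUC Banach space has no $\Delta$-points.
\end{thm}

\begin{proof}
  Let $X$ be reflexive and AUC, and let $u \in S_X$. Choose
  $Y \in \cof(X)$ and $0 < r \le 1/4$ such that $\norm{u+v} \ge 1+r$
  for all $v \in Y$ of norm $1/4$. By convexity this also holds for
  all $v \in Y$ of larger norm. The set
  \begin{equation*}
    W_u := \{ w \in B_X : \dist(w-u,Y) < r \}
  \end{equation*}
  contains $u$, and it is relatively weakly open in $B_X$ because
  $X/Y$ is finite-dimensional. Given $w \in W_u$, take $v \in Y$ with
  $\norm{w-u-v} < r$. Then $\norm{u+v} < 1+r$, so $\norm{v} < 1/4$
  and $\norm{w-u} < 1/2$. Thus $\diam W_u \le 1$.

  Now let $x \in S_X$ and pick $x^* \in S_{X^*}$ with $x^*(x)=1$. The
  weakly compact set $B_X$ is covered by the sets $W_u$, $u \in S_X$,
  together with the nested open half-spaces $\{x^* < 1-\delta\}$,
  $\delta>0$. Passing to a finite subcover, we find $\delta>0$ such
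  that finitely many of the $W_u$ cover $S(x^*,\delta)$. This slice
  contains $x$ and has Kuratowski measure at most $1$, so $x$ is not a
  $\Delta$-point by Proposition~\ref{prop:alpha}.
\end{proof}

\section{The James tree space}
\label{sec:jt}

As an application we recover the two results of \cite{ALMP} on the
absence of $\Delta$-points in the James tree space and in its predual.

Let $T$ be the infinite binary tree. A \emph{segment} is a set
$I = \{ q \in T : p \le q \le p' \}$ with $p,p' \in T$. The space $JT$
of \cite{Jam} consists of the functions $y \colon T \to \mathbb{R}$
for which
\begin{equation*}
  \norm{y}^2
  := \sup_F \sum_{I \in F} \Bigl( \sum_{q \in I} y(q) \Bigr)^2
  < \infty,
\end{equation*}
where $F$ ranges over the finite families of disjoint segments.
(Admitting infinite segments, as in \cite{ALMP}, gives the same norm.)
Its predual $JT_*$ is the closed linear span of the coordinate
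functionals in $JT^*$.

Let $T_N$ be the set of nodes of level at most $N$, and let $P_N$ be
the finite-rank projection of $JT$ which sets the coordinates outside
$T_N$ to zero. A segment meets each of $T_N$ and $T \setminus T_N$ in
a segment, possibly empty. So $\norm{P_N y}$ and $\norm{y-P_N y}$ are
computed with families of segments in $T_N$ and in $T \setminus T_N$
respectively. Joining two such families gives the familiar estimate
\begin{equation}\label{eq:lower}
  \norm{P_N y}^2 + \norm{y - P_N y}^2 \le \norm{y}^2.
\end{equation}
Also $\norm{P_N y} \to \norm{y}$, since every finite family of
segments lies in some $T_N$.

\begin{thm}[{\cite[Theorems~5.1 and~5.12]{ALMP}}]
  Neither $JT$ nor $JT_*$ has a $\Delta$-point.
\end{thm}

\begin{proof}
  Let $x \in S_{JT}$. Choose $N$ with $\norm{P_N x} > 4/5$ and
  $g \in S_{JT^*}$ norming $P_N x$. Then $x^* := g \circ P_N$ has norm
  one, and $S := S(x^*,1/5)$ contains $x$. Every $y \in S$ satisfies
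  $\norm{P_N y} > 4/5$, and hence $\norm{y-P_N y} < 3/5$ by
  \eqref{eq:lower}. Split $S$ into finitely many sets whose images
  under $P_N$ have diameter at most $1/5$. These sets have diameter at
  most $7/5$, so $x$ is not a $\Delta$-point by
  Proposition~\ref{prop:alpha}.

  Next let $f \in S_{JT_*}$, and let $h$ be a unit vector in
  $JT_* \cap \ker P_N^* \in \cof(JT_*)$. For $y \in B_{JT}$,
  \eqref{eq:lower} gives
  \begin{equation*}
    (P_N^* f + h)(y) = f(P_N y) + h(y - P_N y)
    \le \norm{P_N y} + \norm{y - P_N y} \le \sqrt{2}.
  \end{equation*}
  Hence $\norm{f+h} \le \sqrt{2} + \norm{f - P_N^* f}$. Since
  $f \in JT_*$ and $\norm{P_N} \le 1$, the last term tends to $0$ as
  $N \to \infty$. Thus $\bar{\rho}_{JT_*}(1,f) \le \sqrt{2}-1 < 1$,
  and $f$ is not a $\Delta$-point by Proposition~\ref{prop:rho}.
\end{proof}

\end{document}
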